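\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\oX}{\overline X}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Wt}{Wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title{Essential divisors and the Nash map for spherical varieties}
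\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the essential divisors over an arbitrary spherical variety, normal or not, in terms of its colored cones. We also determine which of them come from families of arcs. This gives a necessary and sufficient condition for the Nash map to be bijective, with no hypothesis on the spherical roots. The two sets of divisors differ by a parity condition attached to the spherical roots that are twice a simple root. For a torus, the result is Ishii's theorem on pretoric varieties.
\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{nash} attached an essential divisor to each maximal irreducible family of arcs through the singular locus of a variety. He showed that this map is injective and asked whether it is bijective. The answer is yes for surfaces \cite{FP} and for normal toric varieties \cite{IK}, and no in general in dimension at least three \cite{IK,dF,JK}.

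Ishii \cite[Theorem 5.11]{I} proved bijectivity for pretoric varieties. Such a variety has a toric normalization, on which the inverse image of the singular locus is invariant. Her result was extended to toric pairs and stable toric varieties by Petrov \cite{P}, and to quasi-ordinary hypersurfaces by Gonz\'alez P\'erez \cite{GP}. Group actions have also given affirmative answers for determinantal varieties \cite{Do}, for Schubert varieties in Grassmannians \cite{DN}, and for non-rational normal varieties with a torus action of complexity one \cite{BLM}. When the Nash map is not surjective, arcs do not detect all essential divisors, and these are hard to list. Johnson and Koll\'ar \cite{JK} listed them for the threefolds $xy=z^2-u^m$, where one divisor is missed if $m\geq5$ is odd.

In this paper the torus is replaced by any connected reductive group. We call a variety \emph{prespherical} if its normalization is spherical and the inverse image of its singular locus is invariant. Pretoric varieties and the threefolds of Johnson and Koll\'ar both belong to this class. Theorem \ref{main} gives the image of the Nash map and the set of essential divisors for every prespherical variety.

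Here is the statement. Essential divisors are invariant. Let $v$ be the invariant valuation of a divisor centered in the singular locus, regarded as a lattice point. Let $S_v$ be the set of invariant integral valuations centered in the singular locus whose centers contain the center of $v$. Among the Borel-stable prime divisors $D$ of the normalization through the center of $v$, let $\cD''_v$ consist of the colors attached to spherical roots $2\alpha$ with $\alpha$ simple, and let $\cD'_v$ consist of the others. Each $D$ gives a lattice point $\rho(D)$, and $\cD''_v$ gives a finite reflection group $W_v$. The divisor is outside the image of the Nash map if and only if
\[
v=x+e_1+\dots+e_r,\qquad r\geq1,\quad x\in S_v,\quad e_j\in S_v\cup\rho(\cD'_v)\cup\rho(\cD''_v).
\]
It fails to be essential if and only if there is such a sum with
\[
x\in W_vS_v,\qquad e_j\in W_vS_v\cup W_v\rho(\cD'_v)\cup2\rho(\cD''_v).
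\]
The second criterion is the main point of the paper. It takes all resolutions into account, equivariant or not. It shows, for instance, that the Nash map misses $\min(m,n)-1$ essential divisors over the hypersurface $\det q=z^m$, where $q$ is a symmetric matrix of size $n\geq3$ and $m\geq4$.

Two descents are used in the proof. The first passes to Levi subgroups and produces resolutions. It combines Knop's theory of flats \cite{K94} with the usual argument on saturated sets of weights \cite[13.4]{Hu}. The second shows that no other resolutions can do better. It is a version, for a Cartan matrix, of Legendre's descent for conics \cite[Ch.~IV, 3.2]{Se}. The idea that a missing square root can make a divisor essential is already in \cite{JK}.

The second section collects the facts on spherical varieties that we need. The third and the fourth sections contain the two descents. The fifth section contains the theorem, its corollaries and two examples.

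The base field is $\bC$. As in \cite{I}, a resolution of $X$ is a proper birational morphism from a smooth variety which is an isomorphism over $X\setminus\Sing X$. A divisor over $X$ is essential if its center on every resolution is an irreducible component of the inverse image of $\Sing X$.

\section{Spherical varieties and their slices}

The facts in \ref{basic}--\ref{slice} are standard, and a general reference is \cite{T}.

\begin{say}\label{basic}
Let $G$ be a connected reductive group, $B$ a Borel subgroup and $T\subset B$ a maximal torus. A \emph{spherical variety} is a normal $G$-variety $X$ with an open $B$-orbit $X^\circ$. Let $M$ be the lattice of weights $\chi$ of the $B$-semi-invariant rational functions $f_\chi$, and let $N=\Hom(M,\bZ)$. The rank of $M$ is called the rank of $X$.

Let $\cD=\cD(X)$ be the finite set of $B$-stable prime divisors. Those which are not $G$-stable are the \emph{colors}. Define $\rho(D)\in N$ by $\pr{\rho(D)}{\chi}=\ord_Df_\chi$. For $k=\sum k_DD$ put $\rho(k)=\sum k_D\rho(D)$ and $|k|=\sum k_D$.

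In the same way, the $G$-invariant $\bZ$-valued valuations are identified with the lattice points of a cone
\[
\cV=\{x\in N_\bQ\mid\pr{x}{\sigma}\leq0\text{ for all }\sigma\in\Sigma\}.
\]
A primitive $v\in\cV\cap N$ is the valuation of a divisor $D_v$ over $X$. The \emph{spherical roots} $\sigma\in\Sigma$ are primitive in $M$ and are non-negative combinations of simple roots. They form a basis of a root system, for a scalar product invariant under the Weyl group of $G$. The Weyl group $W=W_X$ of this root system preserves $M$, and $\cV$ is a fundamental domain \cite{Br}, \cite[Theorem 7.4]{K94}. We write $\sigma^\vee\in N$ for the coroots and $s_\sigma$ for the reflections. If $x\in\cV$ and $\tau\in W$, then $\tau x-x$ is a non-negative combination of the $\sigma^\vee$. Hence
\begin{equation}\label{dom}
\pr{\tau x}{\chi}\geq\pr{x}{\chi}\quad\text{for every dominant }\chi\in M.
\end{equation}

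The following facts are in \cite{K91}. Suppose that $v\in\cV$ has a center on $X$. Let $\cD_v$ be the set of $D\in\cD$ containing it, and $C_v$ the cone generated by $\rho(\cD_v)$. This cone is strictly convex and $0\notin\rho(\cD_v)$. An element $w\in\cV$ has a center containing that of $v$ if and only if $w\in C_v$. In that case $C_w$ is the smallest face of $C_v$ containing $w$, and $\cD_w=\{D\in\cD_v\mid\rho(D)\in C_w\}$.

Every $\bZ$-valued valuation $\mu$ has an \emph{associated invariant valuation}, given by $f\mapsto\mu(gf)$ for general $g\in G$. Its center is the closure of the union of the translates of the center of $\mu$.
\end{say}

\begin{say}[\cite{L97,L01}]\label{types}
A simple root $\alpha$ \emph{moves} a color if the color is not stable under the minimal parabolic subgroup $P_\alpha$. Every color is moved by some simple root. We regard $\alpha^\vee$ as an element of $N$. There are four types of simple roots.
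\begin{enumerate}
\item[($p$)] $\alpha$ moves no color. Then $\alpha^\vee=0$ in $N$.
\item[($a$)] $\alpha\in\Sigma$. Then $\alpha$ moves two colors $D^\pm$, and $\rho(D^+)+\rho(D^-)=\alpha^\vee$.
\item[($2a$)] $2\alpha\in\Sigma$. Then $\alpha$ moves one color $D$, and $\rho(D)=\alpha^\vee/2$.
\item[($b$)] In the remaining case $\alpha$ moves one color $D$, and $\rho(D)=\alpha^\vee$.
\end{enumerate}
Two distinct simple roots moving a common color are both of type $a$ or both of type $b$. The latter happens exactly when they are orthogonal and their sum is proportional to a spherical root. So every color has a well-defined type.

A color of type $a$ has the value $1$ on the simple roots which move it, and is non-positive on all other spherical roots. The color of a root $\alpha$ of type $2a$ is non-positive on $\Sigma\setminus\{2\alpha\}$, and all other elements of $\cD$ are non-positive on $2\alpha$. In particular, if $\pr{\alpha^\vee}{\sigma}>0$ for a spherical root $\sigma\neq\alpha,2\alpha$, then $\alpha$ is of type $b$.

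If $\alpha$ is of type $2a$, the quotient of $P_\alpha X^\circ$ by the radical of $P_\alpha$ is the variety of non-degenerate symmetric $2\times2$ matrices $q$ up to scalars. The color of $\alpha$ is $\{q_{11}=0\}$, and
\begin{equation}\label{binary}
f_{2\alpha}=q_{11}^2/\det q .
\end{equation}
\end{say}

\begin{say}[\cite{L01}, {\cite[\S1.1]{BL}}]\label{table}
Every spherical root is a vector of the following table multiplied by one of the given factors. The last column lists the simple roots of its support which are not of type $p$. The numbering is Bourbaki's.
{\small\[
\begin{array}{rllll}
&\text{support}&\text{vector}&\text{factors}&\\ \hline
1&A_1&\alpha_1&1,\,2&\alpha_1\\
2&A_n,\ n\geq2&\alpha_1+\dots+\alpha_n&1&\alpha_1,\alpha_n\\
3&A_1\times A_1&\alpha_1+\alpha_1'&1,\,1/2&\alpha_1,\alpha_1'\\
4&B_n,\ n\geq2&\alpha_1+\dots+\alpha_n&1,\,2&\alpha_1\\
5&B_3&\alpha_1+2\alpha_2+3\alpha_3&1,\,1/2&\alpha_3\\
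6&C_n,\ n\geq3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&1&\alpha_2\\
7&D_n,\ n\geq3&2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n&1,\,1/2&\alpha_1\\
8&F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&1&\alpha_4\\
9&G_2&2\alpha_1+\alpha_2&1,\,2&\alpha_1\\
10&B_n,\ n\geq2&\text{as in row 4}&1&\alpha_1,\alpha_n\\
11&C_n,\ n\geq3&\text{as in row 6}&1&\alpha_2,\alpha_1\\
12&G_2&\alpha_1+\alpha_2&1&\alpha_2,\alpha_1
\end{array}
\]}
\end{say}

\begin{say}[\cite{BLV}, {\cite[\S2]{K94}}]\label{slice}
Let $\Theta$ be an effective $B$-stable Cartier divisor on $X$. After replacing $G$ by a finite cover, we linearize $\cO(\Theta)$. Let $\eta_0$ be the weight of the canonical section $s$, regarded as a linear form on $\mathfrak g$ vanishing on the root spaces. Let $Q$ be the stabilizer of $\Theta$, with unipotent radical $U$ and Levi subgroup $L\supset T$. The \emph{slice} for $\Theta$ is
\[
X'=\{y\in X\setminus\Theta\mid(\xi s)(y)=\eta_0(\xi)s(y)\text{ for all }\xi\in\mathfrak g\}.
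\]
The local structure theorem says that no root of $U$ is orthogonal to $\eta_0$, that $X'$ is $L$-stable, and that $U\times X'\to X\setminus\Theta$ is an isomorphism.

So $X'$ is a spherical $L$-variety with the same lattice $M$. The set $\cD(X')$ is $\cD(X)$ without the components of $\Theta$, and $\rho$ is unchanged. The simple roots of $L$ are those which move no component of $\Theta$, and they keep their colors and their types.

A valuation $v\in\cV\cap N$ restricts to the invariant valuation of $X'$ given by the same vector. It is the \emph{Gauss extension} of this restriction:
\[
v\Bigl(\sum g_j\otimes f_j\Bigr)=\min v(f_j)\quad\text{for linearly independent }g_j\in\cO(U).
\]
To see this for primitive $v$, apply the theorem to the smooth variety formed by the open orbits of $X$ and of $D_v$.

Suppose that the center of $v$ is the closure of an orbit $O$. The complement $X_0$ of the divisors in $\cD\setminus\cD_v$ is affine, and is called the \emph{chart} of $O$. Its complement in $GX_0$ is a Cartier divisor, so $X_0=U\times X_1$ for an affine slice $X_1$. The closed $L$-orbit of $X_1$ is $O\cap X_1$, and $[L,L]$ acts trivially on it \cite[\S15]{T}.
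\end{say}

\begin{lem}\label{smooth}
Assume that $X$ is smooth along $O$. Then $X_1=T_0\times V$, where $T_0$ is a quotient torus of $L$, $V$ is an $L$-module, and $O\cap X_1=T_0\times\{0\}$. Moreover:
\begin{enumerate}
\item[(i)] An orbit closure strictly containing $\overline O$ contains $U\times T_0\times\ell$ for a line $\ell\subset V$ through $0$.
\item[(ii)] If a color of type $2a$ contains $O$, so does a $G$-stable prime divisor of $X$, provided that all colors contain $O$.
\item[(iii)] If $v\in\cV$ has center $\overline O$, then $v$ is not of the form $\rho(D)+\rho(\delta)$, where $D\in\cD_v$ is $G$-stable and $\delta$ is a non-empty sum of colors of type $2a$ in $\cD_v$.
\end{enumerate}
\end{lem}

\begin{proof}
By Luna's slice theorem \cite{L73}, $X_1=L\times^HV$ for a subgroup $H\supset[L,L]$ and an $H$-module $V$. Every simple $H$-module extends to $L$, so $X_1=L/H\times V$.

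The torus that scales the simple summands of $V$ commutes with $L$. Being connected, it preserves each $L$-orbit and each element of $\cD(X_1)$. The center of $L$ is transitive on $T_0$ and acts on $V$ through this torus. So each of these subsets has the form $T_0\times C$, with $C$ stable under the scalings. In (i), the set $C$ then contains a highest weight line, by Borel's fixed point theorem.

(ii) Here $L=G$. The equation of the color in $V$ is an irreducible highest weight polynomial, and its weight has the value $2$ on a simple coroot. In the classification of multiplicity-free spaces by Kac, Benson--Ratcliff and Leahy, this happens only for a direct factor $S^2\bC^n$, $n\geq2$; see the tables in \cite{K98} or \cite[\S2]{Ga}. The determinant of this factor defines a $G$-stable divisor.

(iii) Suppose that $v$ has this form. The elements of $\cD_v$ are principal on $X_1$, so their images under $\rho$ are linearly independent. Hence the equation of $D$ has the value $1$ under $v$. It is therefore linear on $V$, and is the coordinate of a one-dimensional summand. Scaling this summand shows that both $\rho(D)$ and $-\rho(D)$ are invariant valuations of $X_1$. So $\rho(D)$ vanishes on the roots $2\alpha$ attached to the colors in $\delta$. But $\rho(\delta)$ is a non-empty sum of their coroots, so it is positive on one of them. This contradicts $v\in\cV$.
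\end{proof}

We write $V_\chi$ for the simple module of regular functions with highest weight $\chi$.

\begin{lem}\label{weights}
Let $Y$ be a smooth quasi-affine spherical variety and $Y'$ the slice for a color. If $\theta$ is a highest weight of the $L$-module $V_\chi|_{Y'}$, then $W_{Y'}\theta\subset\conv(W_Y\chi)$.
\end{lem}

\begin{proof}
We first recall Knop's flats. Identify $\mathfrak g$ with $\mathfrak g^*$, and let $U_P$ be the unipotent radical of the stabilizer $P$ of $Y^\circ$. For $\eta\in M$ and $y\in Y^\circ$ put $\psi_\eta(y)(\xi)=(\xi f_\eta)(y)/f_\eta(y)$, and extend linearly to $\eta\in M\otimes\bC$. Then $\psi_\eta$ is a $P$-equivariant map to $\eta+\mathfrak u_P$.

Call $\eta$ regular if it is orthogonal to no root of $U_P$. A general $\eta$ is regular, because $Y$ is quasi-affine. For regular $\eta$, the group $U_P$ is simply transitive on $\eta+\mathfrak u_P$. So the \emph{flat} $F_\eta=\psi_\eta^{-1}(\eta)$ meets every $U_P$-orbit in one point, which depends regularly on $\eta$.

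Knop identifies $W_Y$ with the Galois group of the polarized cotangent bundle \cite[\S3 and Theorem 7.4]{K94}. This says that, for general $\eta$ and $\tau\in W_Y$, the covectors $d\log f_\eta$ along $F_\eta$ and $d\log f_{\tau\eta}$ along $F_{\tau\eta}$ are $G$-conjugate. The centralizer of $\eta$ is the Levi subgroup of $P$, and $F_\eta$ is one of its orbits. Therefore $nF_\eta=F_{\tau\eta}$ for an element $n\in N_G(T)$ inducing $\tau$.

Let $\Wt(V_\chi)\subset M$ be the set of weights of those $T$-eigenvectors in $V_\chi$ which do not vanish on $F_\eta$ for some regular $\eta$, or equivalently for general $\eta$. This set is $W_Y$-stable by the above. The $\eta\in M$ for which $f_\eta$ is regular and vanishes on all colors are Zariski dense, and for them $F_\eta$ is open in a slice. So the Gauss property gives $\pr{v}{\theta'}\geq\pr{v}{\chi}$ for $v\in\cV$ and $\theta'\in\Wt(V_\chi)$. These two facts imply
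\[
\Wt(V_\chi)\subset\conv(W_Y\chi).
\]

To prove the lemma we may replace $Y$ by the $\bC^*$-bundle associated with the color, and $G$ by $G\times\bC^*$. This does not change the spherical roots of $Y$ or of $Y'$. The color is now the divisor of a function $f_{\eta_0}$.

Let $V'\subset V_\chi|_{Y'}$ be the simple submodule of highest weight $\theta$. Then $W_{Y'}\theta\subset\Wt(V')$, so it suffices to prove $\Wt(V')\subset\Wt(V_\chi)$. An element of $\Wt(V')$ is the weight of some $f\in V_\chi$ with $f(y)\neq0$, where $y$ lies on a flat $F'_\eta$ of $Y'$ with $\eta$ general. We have $\psi_{\eta_0}(y)=\eta_0$ and $\psi_\eta(y)=\eta+\xi$ with $\xi\in\operatorname{Lie}U$. For small $\varepsilon$ there is a unique $u_\varepsilon\in U$ carrying $\eta_0+\varepsilon\eta+\varepsilon\xi$ to $\eta_0+\varepsilon\eta$, and $u_\varepsilon\to1$ as $\varepsilon\to0$. For small $\varepsilon\neq0$, the point $u_\varepsilon y$ lies on the flat $F_{\eta_0+\varepsilon\eta}$, and $f$ does not vanish there.
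\end{proof}

\section{Descent to a slice with at most one color}

\begin{defn}
A \emph{triple} $(Y,A,J)$ consists of a smooth spherical variety $Y$, a $G$-stable subalgebra $A\subset\cO(Y)$, and a $G$-stable ideal $J\subset A$ without common zeros, such that $Y_f$ is affine for every $f\in J$. In particular $Y$ is quasi-affine.

Let $\Omega\subset N_\bQ$ be the set of $x$ whose $W$-conjugates are all non-negative on the highest weights of $A$ and positive on those of $J$.
\end{defn}

The basic example is the complement of an invariant closed subset containing the singular locus of an affine spherical variety. Then $A$ is the coordinate ring and $J$ is the ideal of the subset.

\begin{lem}\label{omega}
The set $\Omega$ is convex, $W$-stable and closed under addition and positive multiples. Let $x\in\Omega$ and $\delta\in\bZ_{\geq0}^{\cD}$.
\begin{enumerate}
\item[(i)] If $\sigma\in\Sigma$ and $0\leq c\leq-\pr{x}{\sigma}$, then $x+c\sigma^\vee\in\Omega$.
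\item[(ii)] If $x+\rho(\delta)\in\cV$, then $x+\rho(\delta)\in\Omega$.
\item[(iii)] If $\rho(\delta)\in\cV$, then $x+\tau\rho(\delta)\in\Omega$ for all $\tau\in W$.
\item[(iv)] Let $Y'$ be the slice for a color, and let $A',J'$ be the restrictions of $A,J$ to $Y'$. Then $(Y',A',J')$ is a triple with fewer colors, and
\[
A\subset\cO(U)\otimes A',\qquad J\subset\cO(U)\otimes J',\qquad\Omega\subset\Omega'.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence is clear. The point in (i) lies between $x$ and $s_\sigma x$. Since $\rho(\delta)$ is non-negative on the highest weights of $\cO(Y)$, (ii) and (iii) follow from \eqref{dom}.

In (iv), $Y'_f$ is closed in the complement of a divisor in the smooth affine variety $Y_f$, so it is affine. The first two inclusions hold because $A$ and $J$ are $U$-stable. The third follows from Lemma \ref{weights}.
\end{proof}

\begin{defn}
A color $D$ of type $2a$, moved by $\alpha$, defines the reflection
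\[
k\longmapsto k-\pr{\rho(k)}{2\alpha}D
\]
of $\bZ^{\cD}$, which lifts $s_{2\alpha}$. Let $\cE$ be the monoid generated by the elements $2D$ with $D$ of type $2a$, and by the orbits of all other elements of $\cD$ under these reflections. By \ref{types}, $\cE\subset\bZ_{\geq0}^{\cD}$.

A color which is not of type $2a$ is \emph{odd} if it has an odd value on some spherical root $2\alpha$.
\end{defn}

\begin{lem}\label{odd}
An odd color $D'$ is of type $a$ and is moved by a single simple root $\alpha'$. This root is the long end of a double bond, whose short end $\alpha$ is of type $2a$. Both colors of $\alpha'$ have the value $-1$ on $2\alpha$ and vanish on the other doubled simple roots in $\Sigma$.

The orbit of $D'$ consists of $D'$ and the \emph{chains} $D'+D_1+\dots+D_j$. Here $D_1,D_2,\dots$ are the colors of the string of simple roots of type $2a$ starting at $\alpha$.
\end{lem}

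\begin{proof}
Let $D'$ be odd on $2\alpha$. It is not of type $b$, since coroots are even on $2\alpha$. Let $\alpha'$ be any simple root moving $D'$. Both colors of $\alpha'$ are non-positive on $2\alpha$ and one is negative, so $\alpha'$ is adjacent to $\alpha$.

Whenever a root $\alpha'$ of type $a$ is adjacent to a root $\alpha$ of type $2a$, the number $\pr{\alpha^\vee/2}{\alpha'}$ is an integer. Hence $\pr{\alpha^\vee}{\alpha'}=-2$ and $\pr{\alpha'^\vee}{\alpha}=-1$. A connected Dynkin diagram has at most one double bond, and its short side is a string starting at the bond. All assertions follow.
\end{proof}

So an element of $\cE$ involving only colors is a sum of three kinds of terms: colors not of type $2a$, doubled colors of type $2a$, and chains. In rows 10--12 of the table, the long end of the multiple bond is of type $p$ or $b$. Hence:
\begin{equation}\label{nochain}
\begin{minipage}{0.8\textwidth}
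If a component of the Dynkin diagram supports a spherical root of rows 10--12, none of its roots moves an odd color.
\end{minipage}
\end{equation}

\begin{lem}\label{minimal}
Let $(Y,A,J)$ be a triple, let $v\in\cV\cap N$, and let $\cK$ be either $\cE$ or $\bZ_{\geq0}^{\cD}$. Among the non-zero $k\in\cK$ with $v-\rho(k)\in\Omega$, take one with $|k|$ minimal. Assume that $Y$ has a color and that every color occurs in $k$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\rho(k)\in\Omega$;
\item[(ii)] $Y$ has a single color $D$, and $k$ is its least positive multiple in $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma=\rho(k)$ and $x=v-\gamma$. Minimality will be used in two forms.
\begin{enumerate}
\item[(M1)] There is no $\delta\geq0$, $\delta\neq0$, with $k-\delta\in\cK\setminus\{0\}$ and $x+\rho(\delta)\in\Omega$.
\item[(M2)] There is no $k'\in\cK\setminus\{0,k\}$ with $k'\leq k$ and $\rho(k')\geq0$ on $\Sigma$.
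\end{enumerate}
For (M2), note that $v-\rho(k')=x+\rho(k-k')$ would lie in $\cV$, hence in $\Omega$.

No $G$-stable divisor $D$ occurs in $k$. Otherwise Lemma \ref{omega}(iii) and (M1) show that $k$ lies in the orbit of $D$. Since a color occurs, $k\neq D$, so some reflection lowers $k$. For the corresponding $\sigma$ we have $0<\pr{\gamma}{\sigma}\leq-\pr{x}{\sigma}$, and Lemma \ref{omega}(i) contradicts (M1).

In Cases 1--6 we assume $\pr{\gamma}{\sigma}>0$ for some $\sigma\in\Sigma$. Then $x+c\sigma^\vee\in\Omega$ for $0\leq c\leq\pr{\gamma}{\sigma}$.

\smallskip
\textbf{Case 1.} $\sigma=2\alpha$, with color $D$. Here $\sigma^\vee=\rho(D)$. If $\cK=\bZ_{\geq0}^{\cD}$, then $k=D$ by (M1).

Let $\cK=\cE$, and write $k$ as a sum of terms of the three kinds. A term which is positive on $\sigma$ is $2D$ or a chain ending with $D$. Such a chain could be shortened, contrary to (M1). So $2D$ is a term. If $\pr{\gamma}{\sigma}=1$, then some odd color or chain has the value $-1$ on $\sigma$. Appending $D$ to it and deleting $2D$ shows that $k-D\in\cE\setminus\{0\}$, contrary to (M1). So $\pr{\gamma}{\sigma}\geq2$, and (M1) gives $k=2D$.

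\smallskip
\textbf{Case 2.} $\sigma$ is in rows 3--9. Let $\alpha$ be a root in the last column and $D$ its color, which is of type $b$. In $N$, the coroot $\sigma^\vee$ is proportional to $\alpha^\vee=\rho(D)$, and $\pr{\alpha^\vee}{\sigma}$ is $1$ or $2$. So $\rho(D)$ is $\sigma^\vee/2$ or $\sigma^\vee$, and (M1) gives $k=D$.

\smallskip
We now show that Cases 3--6 do not occur.

\smallskip
\textbf{Case 3.} $\cK=\cE$, and $\sigma=\alpha'$ is a simple root with odd colors $D^\pm$. Chains are non-positive on $\alpha'$, so the positive terms of $k$ are the copies of $D^\pm$ outside chains. Suppose that there are at least two. Both $D^+$ and $D^-$ occur in $k$, so after exchanging the head of a chain if necessary, we find $k-D^+-D^-\in\cE\setminus\{0\}$. This contradicts (M1).

So there is exactly one positive term, say $D^+$, and there is no negative term. Since all colors occur, the root $\alpha$ of Lemma \ref{odd} is the only neighbor of $\alpha'$. A spherical root other than $2\alpha$ with $\alpha$ in its support would be in rows 10--12, which \eqref{nochain} excludes. Hence $\alpha'^\vee$ is non-negative on $\Sigma\setminus\{\alpha',2\alpha\}$. Both $\rho(D^\pm)$ are non-positive on this set, so they vanish on it.

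Thus $\rho(D^+)-\rho(D^-)$ is $W$-invariant, and $\alpha'^\vee$ is even on $\Sigma$. The latter implies $\tau\alpha'^\vee\equiv\alpha'^\vee$ modulo twice the coroot lattice, for all $\tau\in W$. Let $x^+\in\cV$ be the conjugate of $x$. Since $x+\alpha'^\vee/2\in\conv(Wx)$, we have
\[
\tau(x+\alpha'^\vee/2)=x^++\sum_{\sigma'\in\Sigma}c_{\sigma'}\sigma'^\vee,\qquad c_{\sigma'}\geq0,\quad c_{\alpha'}\in\tfrac12+\bZ .
\]
It follows that $\tau(x+\rho(D^+))$ is $x^++\rho(D^+)$ plus a non-negative combination of coroots. So $x+\rho(D^+)\in\Omega$, contrary to (M1).

\smallskip
\textbf{Case 4.} $\sigma=\alpha_1+\dots+\alpha_n$ is of type $A_n$ with $n\geq1$, and Case 3 does not apply. Then $\sigma^\vee=\rho(D+D')$, where $D,D'$ are the two colors of $\alpha_1$ if $n=1$, and the colors of $\alpha_1,\alpha_n$ if $n\geq2$. They are distinct, since for $n\geq3$ the vector $\alpha_1+\alpha_n$ is not orthogonal to the root $\alpha_2$ of type $p$.

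By (M1), $k=D+D'$. So all colors are positive on $\sigma$, and all simple roots other than $\alpha_1,\alpha_n$ are of type $p$. In particular $\sigma$ is dominant. Another spherical root $\sigma'$ would have $(\sigma,\sigma')\leq0$, so its support would consist of roots of type $p$, which is impossible. Hence $\Sigma=\{\sigma\}$, and $k'=D$ contradicts (M2).

\smallskip
\textbf{Case 5.} $\sigma$ is in row 10 or 11. Let $\alpha,\beta$ be the roots in the last column, in that order. Then
\[
\pr{\alpha^\vee}{\sigma}=1,\qquad\pr{\beta^\vee}{\sigma}=0,\qquad\sigma^\vee=2\alpha^\vee+\beta^\vee .
\]
The color $D$ of $\alpha$ is the only color which is positive on $\sigma$, and the colors of $\beta$ vanish on $\sigma$.

Let $k'$ be the sum of the colors of $\beta$, doubled if $\beta$ is of type $2a$, and put $\delta=2D+k'$. If $\beta$ is of type $2a$ and $\cK=\bZ_{\geq0}^{\cD}$, divide both $k'$ and $\delta$ by $2$. By \eqref{nochain}, $k-k'\in\cK$. So (M1) forces $k=\delta$ or $k_D=1$. In both cases no color is negative on $\sigma$. Hence the support of $\sigma$ is a component of the Dynkin diagram, and $\sigma$ is dominant.

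Let $\sigma'\neq\sigma$ be a spherical root. Since $(\sigma,\sigma')\leq0$, its support does not contain $\alpha$. If $\pr{\beta^\vee}{\sigma'}<0$, the part of $\sigma'$ in this component would be a non-zero non-negative combination of simple roots on which no simple coroot is positive. This is impossible. So $\beta^\vee\geq0$ on $\Sigma$, and $k'$ contradicts (M2).

\smallskip
\textbf{Case 6.} $\sigma$ is in row 12. Here $\alpha_1^\vee$ and $\alpha_2^\vee$ have the values $-1$ and $1$ on $\sigma$. So neither root is of type $2a$ or occurs in a spherical root of row 3. By the table, the only other possible spherical root meeting this component is $\alpha_1$. If $\alpha_1\notin\Sigma$, the color of $\alpha_2$ contradicts (M2).

If $\alpha_1\in\Sigma$, its colors $D^+,D^-$ have the values $0,-1$ on $\sigma$. No other simple root moves $D^-$, since the second color of that root would be positive on $\sigma$. Thus $\rho(D^+)=\alpha_1^\vee-\rho(D^-)$ is non-negative on $\Sigma$, and $D^+$ contradicts (M2).

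\smallskip
\textbf{Case 7.} $\gamma\in\cV$. We may assume $\gamma\notin\Omega$. The valuation $\gamma$ is non-negative on $\cO(Y)$, so it vanishes on some $f\in J$. Hence it has a center on the affine variety $Y_f$. Its center on $Y$ is the closure of an orbit $O$.

Let $\gamma(D)$ be the value of $\gamma$ on a local equation of $D\in\cD$. We claim that $\gamma(D)=k_D$. The sheaf $\cO(D)$ is globally generated, and the sections vanishing on $O$ form a submodule. So some $B$-semi-invariant section does not vanish on $O$. Its quotient by the canonical section is a function $f_\chi$ with $\operatorname{div}f_\chi\geq-D$. Therefore $-\gamma(D)=\pr{\gamma}{\chi}\geq-k_D$. On the other hand $\sum(k_D-\gamma(D))\rho(D)=0$, and some regular $f_\chi$ vanishes on all elements of $\cD$. The claim follows.

So $O$ lies in all colors and in no $G$-stable divisor. By Lemma \ref{smooth}(ii) there is no color of type $2a$, and $\cK=\bZ_{\geq0}^{\cD}$.

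Let $O'$ be a non-open orbit whose closure contains $O$, and put $\delta_D=\mult_{O'}D$. Then $\delta_D\leq\mult_OD\leq k_D$, and $\rho(\delta)=\ord_{O'}\in\cV$. Lemma \ref{omega}(iii) and (M1) give $\delta=k$, so $O'=O$. Thus $G$ is transitive on $T_0\times(V\setminus\{0\})$, in the notation of Lemma \ref{smooth}. It follows that $\bP(V)$ is a flag variety, whose only $B$-stable prime divisor is a hyperplane. Hence $Y$ has a single color $D$, and $k=D$.
\end{proof}

\begin{prop}\label{descent}
Let $(Y,A,J)$ be a triple and $v\in\cV\cap N$. Let $\cK$ be $\cE$ or $\bZ_{\geq0}^{\cD}$. Suppose that $v=x+y$ with $x\in\Omega\cap N$, where $y\in\Omega$ or $y\in\rho(\cK\setminus\{0\})$. Then a sequence of slices leads to a triple for which one of the following holds:
\begin{enumerate}
\item[(T1)] There is no color, and $v=x+y$ with $x\in\Omega\cap N$ and $y\in\Omega\cup\rho(\cD)$.
\item[(T2)] There is a single color, and $v-\alpha^\vee\in\Omega$ for a simple root $\alpha$ moving it.
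\item[(T3)] There is a single color $D$, it is of type $2a$, and $v-\rho(D)\in\Omega$.
\end{enumerate}
If $\cK=\cE$, then {\rm(T1)} or {\rm(T2)} can be reached.
\end{prop}

\begin{proof}
We use induction on the number of colors. If $y\in\Omega$, take slices until no color is left and apply Lemma \ref{omega}(iv).

Otherwise let $y=\rho(k)$ with $|k|$ minimal. If there is no color, then $|k|=1$ by Lemma \ref{omega}(iii). If some color does not occur in $k$, pass to its slice. The colors of type $2a$ occurring in $k$ remain of that type, and no new ones appear. So $k$ belongs to the corresponding monoid of the slice, and induction applies. If all colors occur, apply Lemma \ref{minimal}.
\end{proof}

\section{Legendre's descent for a Cartan matrix}

Fix spherical roots $\sigma_i=2\alpha_i$ $(i\in I)$ with $\alpha_i$ simple. Let $\rho_i=\alpha_i^\vee/2$ be their coroots and $W_I$ their Weyl group. If $u\in N$ is non-positive on all $\sigma_i$, put
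\[
\Gamma(u)=\conv(W_Iu)\cap\Bigl(u+\sum\bZ\rho_i\Bigr).
\]

\begin{defn}
Let $K\supset\bC$ be a complete discretely valued field. A \emph{system} is a family of non-zero polynomials $h_i,p_i\in K[t]$ $(i\in I)$ such that $\prod h_i$ is separable and prime to $\prod p_i$, and such that for every $i$
\[
g_i=p_i\prod_{j\neq i}h_j^{-\pr{\rho_j}{\sigma_i}}\quad\text{is a square modulo }h_i .
\]
Let $\mu$ be a valuation of $K(t)$ of any rank, with value group $\Lambda$. The system is \emph{anisotropic} for $\mu$ if the homomorphism
\[
\textstyle\sum\bZ\sigma_i\longrightarrow\Lambda/2\Lambda,\qquad\sigma_i\longmapsto\mu(g_i),
\]
is non-zero on every root $\tau\sigma_i$, $\tau\in W_I$.

We call $\mu$ \emph{continuous} if the value of a non-zero polynomial is unchanged by sufficiently small changes of its non-leading coefficients. For a polynomial $h$ with leading coefficient $c$, put $\mu_\infty(h)=(-\deg h,\mu(c))$. This defines a continuous valuation with value group $\bZ\times\mu(K^*)$, ordered lexicographically.
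\end{defn}

\begin{lem}\label{legendre}
Consider a system which is anisotropic for a continuous valuation $\mu$. Let $u_1,\dots,u_r\in N$ $(r\geq0)$ be non-positive on all $\sigma_i$, and suppose that $\deg p_i=-\sum_a\pr{u_a}{\sigma_i}$. Then
\[
\sum_au_a+\sum_i(\deg h_i)\rho_i=\sum_ax_a+2\sum_im_i\rho_i
\]
for some $x_a\in\Gamma(u_a)$ and integers $m_i\geq0$. If $r=0$, the system is also anisotropic for $\mu_\infty$.
\end{lem}

\begin{proof}
Let $y$ be the left hand side. Then $\pr{y}{\sigma_i}=2\deg h_i-\deg g_i$. We use induction on $\sum\deg h_i$.

First suppose that $\pr{y}{\sigma_i}\leq0$ for all $i$. Write $y=\sum x_a+\sum n_i\rho_i$ with $x_a\in\Gamma(u_a)$ and integers $n_i\geq0$ of minimal sum. If $\sum n_i\rho_i\neq0$, this vector is positive on some $\sigma_i$ with $n_i>0$. Then some $x_a$ is negative on $\sigma_i$, so $x_a+\rho_i\in\Gamma(u_a)$, contrary to minimality. This proves the first assertion. If $r=0$, it shows that all polynomials are constant, and the second assertion follows.

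Now suppose that $\deg g_i<2n$, where $n=\deg h_i$. Take $b\in K[t]$ of degree less than $n$ with $b^2\equiv g_i$ modulo $h_i$. By anisotropy, $b^2\neq g_i$.

We first make $b$ general. Keeping $g_i$ and the leading coefficient of $h_i$ fixed, consider the $K$-variety of such pairs $(h_i,b)$. At our point it is \'etale over the space of the $h_i$, so it is smooth of dimension $n$. It is also quasi-finite there over the $n$-dimensional space of the $b$. By the implicit function theorem, the $K$-points near ours are Zariski dense in its component. A small change of $h_i$ preserves all the hypotheses, because $\mu$ is continuous and the squares are open in the unit group of $K[t]/(h_j)$.

So we may assume that $b^2-g_i$ has degree $\max(2n-2,\deg g_i)$, is prime to all $p_j$ and to all $h_j$ with $j\neq i$, and is separable. To see that the last condition holds for general $b$, take $b_0$ of degree $n-1$ prime to $g_i$. The function $g_i/b_0^2$ is not constant, since otherwise $h_i$ would divide a non-zero constant. Hence $\lambda^2b_0^2-g_i$ is separable for general $\lambda$.

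Replace $h_i$ by
\[
h_i'=(b^2-g_i)/h_i .
\]
The result is again a system. Indeed $g_i\equiv b^2$ modulo $h_i'$. If $g_j$ involves $h_i$, then $h_j$ divides $g_i$, so $h_ih_i'\equiv b^2$ modulo $h_j$.

Modulo squares, $g_j$ is multiplied by $(b^2-g_i)^{\pr{\rho_i}{\sigma_j}}$, while $g_i$ is unchanged. Consider any valuation for which the old or the new system is anisotropic. The values of $b^2$ and $g_i$ are different, so $b^2-g_i$ has the value of one of them. Hence the two homomorphisms to $\Lambda/2\Lambda$ are equal or differ by $s_{\sigma_i}$, and both systems are anisotropic. This allows the induction and proves the second assertion.

The new system has $y'=y-2\rho_i$ if $\pr{y}{\sigma_i}\geq2$, and then we are done. If $\pr{y}{\sigma_i}=1$, it has $y'=y-\rho_i$, which is odd on $\sigma_i$. So some $x_a$ in the decomposition of $y'$ is odd on $\sigma_i$. If $\pr{x_a}{\sigma_i}<0$, replace $x_a$ by $x_a+\rho_i$. Otherwise replace $x_a$ by $x_a-\rho_i$ and $m_i$ by $m_i+1$.
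\end{proof}

\section{The Nash problem for a prespherical variety}

\begin{defn}
A variety $X$ with normalization $\nu:\oX\to X$ is \emph{prespherical} if $\oX$ is a spherical $G$-variety and $Z=\nu^{-1}(\Sing X)$ is $G$-stable.
\end{defn}

Every $G$-variety with a dense $B$-orbit is prespherical. So is every pretoric variety in the sense of \cite{I}, with $G$ a torus. The group need not act on $X$.

The resolutions of $X$ are the proper birational morphisms from smooth varieties to $\oX$ which are isomorphisms outside $Z$. There is an equivariant one on which the inverse image of $Z$ is a divisor. As $G$ is connected, every essential divisor is therefore of the form $D_v$, with $v$ a primitive element of
\[
S=\{v\in\cV\cap N\mid v\text{ has a center contained in }Z\}.
\]

\begin{defn}
For $v\in S$ put $S_v=S\cap C_v$. Let $\cD''_v$ be the set of colors of type $2a$ in $\cD_v$, and put $\cD'_v=\cD_v\setminus\cD''_v$. Let $W_v\subset W$ be generated by the reflections $s_{2\alpha}$ attached to $\cD''_v$. Consider expressions
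\[
v=x+e_1+\dots+e_r,\qquad r\geq1 .
\]
We call $v$ \emph{decomposable} if there is one with $x\in S_v$ and $e_j\in S_v\cup\rho(\cD_v)$. We call $v$ \emph{evenly decomposable} if there is one with
\[
x\in W_vS_v,\qquad e_j\in W_vS_v\cup W_v\rho(\cD'_v)\cup2\rho(\cD''_v).
\]
\end{defn}

A non-primitive $v$ has both properties. Until Theorem \ref{main} we fix a primitive $v\in S$.

\begin{say}\label{setup}
Let $X_0=U\times X_1\subset\oX$ be the chart of the center of $v$. Then $Y=X_1\setminus Z$, $A=\cO(X_1)$ and the ideal $J$ of $Z\cap X_1$ form a triple. Its colors of type $2a$ are those of $\cD''_v$, and $W_vS_v\subset\Omega$. An element $D\in\cD_v$ either belongs to $\cD(Y)$ or satisfies $\rho(D)\in S_v$.

So Proposition \ref{descent} applies with $\cK=\bZ_{\geq0}^{\cD}$ if $v$ is decomposable, and with $\cK=\cE$ if $v$ is evenly decomposable. Let $(Y',A',J')$ be the resulting triple. There is an affine space $U'$ such that $U'\times Y'$ is open in $X_0\setminus Z$ and
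\[
\cO(X_0)\subset\cO(U')\otimes A',\qquad I_Z\subset\cO(U')\otimes J',
\]
where $I_Z$ is the ideal of $Z\cap X_0$. Moreover $v$ is the Gauss extension of its restriction to $\bC(Y')$.
\end{say}

By a \emph{regular model} we mean the local ring of a point of a smooth variety with a birational morphism to $\oX$, such that $v$ dominates this ring. Its prime ideals of height one are simply called \emph{primes}.

\begin{lem}\label{corner}
Let $R$ be a regular model of dimension two. Suppose that some prime of $R$ is centered in $Z$, and that every prime not centered in $Z$ is a prime divisor of $\oX$. Then $D_v$ is not essential.
\end{lem}

\begin{proof}
Write $R=\cO_{Y,y}$ with $Y$ smooth and $p:Y\to\oX$ birational. Over the smooth variety $\oX\setminus Z$, the exceptional locus of $p$ has pure codimension one. By hypothesis its closure misses $y$. So after shrinking $Y$, the morphism $p$ is an open immersion over $\oX\setminus Z$.

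Glue $Y$ and $\oX\setminus Z$ along $p^{-1}(\oX\setminus Z)$. The result is smooth, and it is separated over $\oX$ because the common open set is the whole fiber product. Compactify it over $\oX$ by Nagata's theorem, and resolve without changing the smooth locus. We get a resolution of $X$. On it the center $y$ of $v$ has codimension two and lies on a divisor mapping into $Z$.
\end{proof}

\begin{prop}\label{suff}
If $v$ is evenly decomposable, then $D_v$ is not essential. The same holds whenever the triple $(Y',A',J')$ of \ref{setup} satisfies {\rm(T1)} or {\rm(T2)}.
\end{prop}

\begin{proof}
We construct a two-dimensional regular local ring $R'\supset A'$, essentially of finite type with fraction field $\bC(Y')$ and dominated by $v$. Some prime of $R'$ will contain $J'$, and every prime not containing $J'$ will be a prime divisor of $Y'$. This suffices. Indeed, let $R$ be the localization of $\cO(U')\otimes R'$ at the extension of the maximal ideal. Its primes either come from $R'$ or are divisors of $U'\times Y'$ dominating $Y'$. So Lemma \ref{corner} applies to $R$.

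\smallskip
\textbf{Case (T1).} The variety $Y'$ is toric. The vectors $x,y$ are non-zero and linearly independent. Otherwise they would be multiples of $v$ of opposite signs, since $v$ is primitive, whereas $x>0$ and $y\geq0$ on the weights of $J'$.

The minimal regular subdivision of the cone generated by $x,y$ has no ray through $v=x+y$. So $v$ is interior to one of its two-dimensional cones. Let $R'$ be the local ring of the corresponding orbit. Each of the two generators of this cone lies in $\Omega$ or equals $y\in\rho(\cD)$, and at least one lies in $\Omega$. All other primes of $R'$ meet the torus. So $R'$ is as required.

\smallskip
\textbf{Case (T2).} We write $G$ and $W$ for the groups attached to $Y'$. The slice for the color is toric. So a point of the open $B$-orbit is uniquely $u\,u_\alpha(c)\,y$, where $y\in\Spec\bC[M]$, $u_\alpha(c)=\exp(ce_\alpha)$, and $u$ lies in the product $U''$ of the remaining root subgroups of the unipotent radical.

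Choose a basis $\chi_1,\dots,\chi_l$ of $M$ on which $v$ has the values $1,0,\dots,0$. Put
\[
t=f_{\chi_1},\quad s=ct,\quad\kappa=\bC(U'')(f_{\chi_2},\dots,f_{\chi_l}),\quad R'=\kappa[s,t]_{(s,t)} .
\]
Then $v$ dominates $R'$, and all primes other than $(t)$ are divisors of the open $B$-orbit. Since $v-\alpha^\vee\in\Omega$, it remains to prove
\begin{equation}\label{incl}
V_\chi\subset t^{\pr{v}{\chi}-n}R',\qquad n=\pr{\alpha^\vee}{\chi}.
\end{equation}

For $f\in V_\chi$ we have
\[
f(u\,u_\alpha(c)\,y)=\sum_j\frac{(-c)^j}{j!}\,(e_\alpha^ju^{-1}f)(y).
\]
By Lemma \ref{weights}, this is a sum of terms $g(u)c^jf_\theta$, where $\theta\in\conv(W\chi)$ and both $\theta$ and $\theta-j\alpha$ are weights of $V_\chi$. As $\pr{v}{\theta}\geq\pr{v}{\chi}$, \eqref{incl} follows once we show that $j\leq n$.

If $\Sigma=\emptyset$, this is clear because $\theta=\chi$. If $\alpha$ is of type $2a$, it is clear because $\dim V_\chi=n+1$.

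Otherwise let $\omega$ be the sum of the fundamental weights of the simple roots moving the color. Every spherical root is proportional to $\omega$. So there is just one, and it is in rows 3--9. Also $\chi-n\omega$ is a rational character of $G$, and $\theta-\chi$ is a multiple of $\omega$. It now suffices to find a linear form $\ell$, vanishing on $\omega$ and on the characters of $G$, such that $\ell(\alpha)=-1$ and $\ell\leq1$ on the orbit of $\omega$ under the Weyl group of $G$. For then $j=\ell(\theta-j\alpha)\leq n$. In Bourbaki's coordinates we can take:
\[
\begin{array}{c|cccccc}
\text{row}&3&4,\,7&5&6&8&9\\ \hline
\ell&(\alpha'^\vee-\alpha^\vee)/2&\varepsilon_2&\varepsilon_2-\varepsilon_3&\varepsilon_3&\varepsilon_2+\varepsilon_3&\alpha_2^\vee
\end{array}
\]
In row 3, $\alpha'$ denotes the other root of the support.
\end{proof}

Let $\pi$ be the projection from the arc space to the variety. Take an equivariant resolution containing $D_v$, and let $N_v\subset X_\infty$ be the closure of the image of $\pi^{-1}(D_v)$. Its generic point is a fat arc with valuation $v$. The divisor $D_v$ is in the image of the Nash map if and only if $N_v$ is a component of $\pi^{-1}(\Sing X)$; see \cite[\S2]{I}.

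\begin{prop}\label{nashval}
The divisor $D_v$ is in the image of the Nash map if and only if $v$ is not decomposable.
\end{prop}

\begin{proof}
Suppose that $N_v$ is not a component. Reguera's curve selection lemma (\cite[Corollary 4.8]{R}, see also \cite{dFD}) gives a morphism $\Spec K[[s,t]]\to X$ with two properties. The arc $s=0$ is the generic point of $N_v$, and the arc over $K((s))$ lies in $\pi^{-1}(\Sing X)\setminus N_v$. The morphism is dominant, so it lifts to $\oX$.

For $f\in\bC(X)^*$ we have $v(f)=\sum m_P\ord_Pf$. Here $P\neq(s)$ runs over the height one primes of $K[[s,t]]$, and $m_P\geq1$ is the intersection number of $P$ with $s=0$. Apply this to $gf_\chi$ for general $g\in G$. A prime centered in $Z$ contributes its associated invariant valuation, which lies in $S_v$; the prime $(t)$ is one of these. Any other prime is centered at a smooth point, so it contributes a sum, possibly empty, of elements of $\rho(\cD_v)$.

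If $v$ were not decomposable, it would be the invariant valuation associated with $(t)$. Then the arc over $K((s))$ would lift to an arc centered on $D_v$, and would lie in $N_v$. So $v$ is decomposable.

Conversely, let $v$ be decomposable. In Cases (T1) and (T2), $D_v$ is not essential, so it is not in the image. Consider Case (T3), with $\rho=\rho(D)$ and $\sigma=2\alpha$. The derived group acts on $Y'$ through the $\mathrm{SL}_2$ of $\alpha$. With $q$ as in \eqref{binary}, the function $c=q_{12}/q_{11}$ and the $f_\chi$ identify the open $B$-orbit with $\mathbb A^1\times\Spec\bC[M]$.

Let $f_\chi$ be regular, and put $n=\pr{\rho}{\chi}$. The section $f_\chi/q_{11}^n$ has no zero or pole on the open orbit, so it is semi-invariant under the whole group. Hence every element of $V_\chi$ is $f_\chi$ times a form of degree $n$ in
\[
1,\qquad c,\qquad c^2+f_\sigma^{-1}=q_{22}/q_{11}.
\]

Take the generic arc of $N_v$ over an algebraically closed field $K$. Its coordinates in $U'$ and its coordinate $c(t)$ lie in $K[[t]]$, and $f_\chi(t)$ has order $\pr{v}{\chi}$. Put $d(t)=t^2/f_\sigma(t)\in t^2K[[t]]$, and choose $b\in sK[[s]]$ with $b^2=-d(s^2)$. Keep the coordinates in $U'$, and put
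\[
c=c(t)+\frac{b}{t-s^2},\qquad f_\chi=f_\chi(t)\Bigl(\frac{t-s^2}{t}\Bigr)^{\pr{\rho}{\chi}} .
\]
Since $t-s^2$ divides $b^2+d(t)$, both $(t-s^2)c$ and $(t-s^2)(c^2+f_\sigma^{-1})$ lie in $K[[s,t]]$. So $V_\chi$ is mapped into $t^{\pr{v-\rho}{\chi}}K[[s,t]]$.

As $v-\rho\in\Omega$, we get a morphism $\Spec K[[s,t]]\to X_0$ sending $t=0$ into $Z$. At $s=0$ it is the given arc. Along the arc over $K((s))$, the orders of the $f_\chi$ are given by $v-\rho\neq v$. So $N_v$ is not a component of $\pi^{-1}(\Sing X)$.
\end{proof}

It remains to prove the converse of Proposition \ref{suff}. We call a prime of a regular model \emph{outer} if its center does not meet the open orbit of $\oX$.

\begin{lem}\label{model}
If $D_v$ is not essential, there is a regular model $R$ of dimension two with the following properties:
\begin{enumerate}
\item[(a)] $v$ is the order of vanishing at the maximal ideal of $R$;
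\item[(b)] some prime of $R$ is centered in $Z$;
\item[(c)] every outer prime not centered in $Z$ is a prime divisor of $\oX$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find such a model of dimension at least two. Take a resolution on which the center of $v$ is not a component of the inverse image of $Z$, and let $R$ be the local ring of this center. It satisfies (c).

If (a) fails, blow up the closed point and pass to the center of $v$. After finitely many steps (a) holds \cite[Lemma 2.45]{KM}. The new primes are centered in $Z$, so (b) and (c) hold too.

Suppose that the original $R$ satisfies (a) but not (b). Then all its primes are prime divisors of $X_0$. Write $R$ as a localization of $\cO(X_0)[r_1,\dots,r_m]$. Let $\Theta$ be the closure in $\oX$ of the sum of the polar divisors of the $r_j$ on $X_0$. No component of $\Theta$ is a prime of $R$, so $H^0(X_0,\cO(\Theta))\subset R$. Hence $R$ is a local ring of the blow-up of $\oX$ along the fractional ideal $\cO(\Theta)$.

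This sheaf can be linearized for a finite cover of $G$, so $G$ acts on the blow-up. Thus $R$ is the local ring of an orbit $O$ in a smooth spherical variety, and $v=\ord_O$. By Lemma \ref{smooth}(i), the inverse image of $Z$ contains, in the chart of $O$, a smooth subvariety in which $O$ is a divisor. Blow up this subvariety. The center of $v$ then has codimension two, and its local ring satisfies (a)--(c).

Finally suppose $\dim R=d>2$. Choose regular parameters $y_1,\dots,y_d$ such that the generic point of $y_1=\dots=y_{d-1}=0$ maps to the open orbit. Replace $R$ by $R[y_2/y_1,\dots,y_{d-1}/y_1]_{(y_1,y_d)}$. The new exceptional prime is not outer, and (a)--(c) are preserved.
\end{proof}

\begin{prop}\label{nec}
If $D_v$ is not essential, then $v$ is evenly decomposable.
\end{prop}

\begin{proof}
Take $R$ as in Lemma \ref{model}, with residue field $\kappa$. Write $h_P$ for a generator of a prime $P$.

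\smallskip
\textbf{Step 1.} \emph{The choice of $B$.} Only finitely many primes are outer or exceptional over $\oX$. For $g$ in a dense open subset $G^\circ\subset G$, the orders of the $gf_\chi$ along each of them are given by its associated invariant valuation. This valuation is trivial unless the prime is outer. Replacing $B$ by $gBg^{-1}$, we get
\begin{equation}\label{factor}
f_\chi=\text{unit}\cdot\prod_Ph_P^{\pr{u_P}{\chi}},\qquad v=\sum_Pv(h_P)\,u_P .
\end{equation}
Here $P$ runs over the outer primes and the colors which are primes of $R$. If $P$ is centered in $Z$, then $u_P\in S_v$. Otherwise $P$ is a divisor $D\in\cD_v$ and $u_P=\rho(D)$.

Suppose that there is only one outer prime and that it is generated by a regular parameter $z$. Then we can choose $g\in G^\circ$ so that, moreover,
\begin{equation}\label{nontangent}
\text{the leading form of some $h_P$ is not in $\kappa[z]$.}
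\end{equation}
Indeed, assume the contrary. Then the leading forms of all $gf_\chi$ with $g\in G^\circ$ lie in $\kappa[z,z^{-1}]$. We may assume $1\in G^\circ$. Each simple $L$-submodule of $\cO(X_1)$ is spanned by such translates with $g\in L\cap G^\circ$. The valuation $v$ is compatible with the decomposition into simple submodules, and on $\cO(X_0)$ it is a Gauss extension. So all elements of $\cO(X_0)$ have leading forms in $\kappa[z]$. Then the residue field of $v$ is $\kappa$, whereas by (a) it is transcendental over $\kappa$.

\smallskip
\textbf{Step 2.} \emph{The square conditions.} Index $\cD''_v$ by $I$ and use the notation of Section 4, so that $W_I=W_v$. Let $h_i$ be the generator of the $i$-th color if this is a prime of $R$, and $h_i=1$ otherwise.

Call $P$ \emph{special} if it is outer or an odd color. For special $P$ we have
\begin{equation}\label{gamma}
\Gamma(u_P)\subset W_vS_v\ \text{ if }u_P\in S_v,\qquad\Gamma(u_P)\subset W_vS_v\cup W_v\rho(\cD'_v)\ \text{ always.}
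\end{equation}
For an odd color, Lemma \ref{odd} shows that $\Gamma(u_P)$ is a single orbit. For an outer prime, each element of $\Gamma(u_P)$ has a $W_v$-conjugate $w=u_P+\sum n_i\rho_i$, with $n_i\geq0$, which is non-positive on all $\sigma_i$. By \ref{types}, $w\in\cV\cap C_v$. If $u_P\in S_v$, then $w\in S_v$. Otherwise $P$ is a $G$-stable divisor, and Lemma \ref{smooth}(iii) shows that $w=u_P$ or $w\in S_v$.

The remaining colors not of type $2a$ are even on all $\sigma_i$. Deleting their factors from $h_i^2/f_{\sigma_i}$, we get elements
\[
g_i=\text{unit}\cdot\prod_{P\text{ special}}h_P^{-\pr{u_P}{\sigma_i}}\prod_{j\neq i}h_j^{-\pr{\rho_j}{\sigma_i}}\in R .
\]
By \eqref{binary}, $g_i$ is a square in the fraction field of $R/(h_i)$ whenever $h_i\neq1$.

Choose a total order on $M$ in which $\chi>0$ whenever $\pr{v}{\chi}>0$. By \ref{slice}, $\oX^\circ$ is the product of an affine space and $\Spec\bC[M]$. Taking the least weight of a function defines a valuation $\mu$ with value group $M$ and $\mu(f_\chi)=\chi$. It refines $v$. So it extends, with the same value group, to the $v$-adic completion of $\bC(X)$, which contains $\widehat R$. Its values depend only on leading forms. We have $\mu(g_i)\equiv\sigma_i$ modulo $2M$, and all roots $\tau\sigma_i$ are primitive in $M$.

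\smallskip
\textbf{Step 3.} \emph{Two systems.} Write $\widehat R=\kappa[[s,z]]$. Call an irreducible power series \emph{tangent} if its leading form is a multiple of a power of $z$ by a constant. A tangent series of order $m$ is a unit times a monic polynomial of degree $m$ in $z$. The leading form of any other irreducible series is not divisible by $z$. So a non-tangent series of order $m$ is a unit times a monic polynomial of degree $m$ in $s$.

For $0\neq h\in\widehat R$, let $h'$ and $h''$ be the products of these polynomials over the non-tangent and the tangent factors, respectively. Then $g_i=c_ig_i'g_i''$ up to a unit with constant term $1$, where $c_i\in\kappa^*$. Let $m_i$ and $l_i$ be the orders of $g_i'$ and $g_i''$.

On a non-tangent branch we have $|s|\leq|z|$, so $g_i''/z^{l_i}$ has residue $1$ and is a square. On a tangent branch we have $|z|<|s|$, so $g_i'/s^{m_i}$ is a square. The product of all $h_P$ remains square-free in $\widehat R$. So we obtain two systems:
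\begin{enumerate}
\item[(I)] in $\kappa((z))[s]$, the polynomials $h_i'$, with $c_iz^{l_i}g_i'$ in the role of $g_i$;
\item[(II)] in $\kappa((s))[z]$, the polynomials $h_i''$, with $c_is^{m_i}g_i''$ in the role of $g_i$.
\end{enumerate}
The restriction of $\mu$ to $\kappa((z))(s)$ is continuous. System (I) is anisotropic for it, because $c_iz^{l_i}g_i'$ and $g_i$ have the same leading form.

\smallskip
\textbf{Step 4.} \emph{Conclusion.} Let $u_1,\dots,u_r$ be the list of the $u_P$ for special $P$, each repeated $v(h_P)$ times. By (b), one of them lies in $S_v$.

Suppose that $r\geq2$. Choose $z$ so that no factor of any $h_P$ is tangent. Lemma \ref{legendre} for system (I), together with \eqref{factor}, gives
\[
v=x_1+\dots+x_r+\bigl(\text{a sum of elements of }\rho(\cD'_v)\cup2\rho(\cD''_v)\bigr)
\]
with $x_a\in\Gamma(u_a)$. By \eqref{gamma}, $v$ is evenly decomposable.

Suppose that $r=1$, and let $z$ generate the special prime. In system (I) the polynomials $p_i$ are now constant. By Lemma \ref{legendre}, every $\deg h_i'$ is even, and (I) is anisotropic for $\mu_\infty$. The latter means that
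\[
\sigma_i\longmapsto(m_i,l_i,\mu(c_i))\in\bZ^2\times\mu(\kappa^*)
\]
is non-zero modulo $2$ on every root. This is also the condition for system (II) to be anisotropic for its own valuation $\mu_\infty$. So Lemma \ref{legendre} applies to (II), and gives
\[
u_1+\sum(\deg h_i'')\rho_i=x+2\sum n_i\rho_i,\qquad x\in W_vS_v,\quad n_i\geq0 .
\]
By \eqref{factor}, $v$ is this vector plus $\sum(\deg h_i')\rho_i$ plus the contributions of the colors not of type $2a$. By \eqref{nontangent}, at least one of these further terms is present. So $v$ is evenly decomposable.
\end{proof}

Propositions \ref{suff}, \ref{nashval} and \ref{nec} together prove the main theorem.

\begin{thm}\label{main}
Let $X$ be a prespherical variety.
\begin{enumerate}
\item[(i)] The essential divisors over $X$ are the $D_v$ with $v\in S$ not evenly decomposable.
\item[(ii)] The image of the Nash map consists of the $D_v$ with $v\in S$ not decomposable.
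\end{enumerate}
In particular, the Nash map is bijective if and only if every decomposable element of $S$ is evenly decomposable.
\end{thm}

\begin{cor}\label{no2a}
An essential divisor whose center on $\oX$ lies in no color of type $2a$ is in the image of the Nash map. In particular, the Nash map of a prespherical variety is bijective if its normalization is toric, toroidal or horospherical, or is an equivariant embedding of a reductive group.
\end{cor}

\begin{proof}
If $\cD''_v=\emptyset$, the two notions of decomposability coincide. In a toroidal variety no color contains an orbit. A horospherical variety has no spherical roots, and those of a reductive group are in row 3.
\end{proof}

\begin{cor}
Let $G/H$ be a spherical homogeneous space of rank at least three. The Nash map is bijective for all normal equivariant embeddings of $G/H$ if and only if no spherical root is twice a simple root.
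\end{cor}

\begin{proof}
One direction is Corollary \ref{no2a}. For the other, let $D$ be the color of $\sigma=2\alpha\in\Sigma$, and put $\rho=\rho(D)$. Take a lattice point $u$ in the interior of $\cV$ and a primitive $\chi\in M$ orthogonal to $\rho$ and $u$. Adding a large multiple of $u$ to a lattice point with value $1$ on $\chi$, we find $w\in\cV\cap N$ with $\pr{w}{\chi}=1$ and $\pr{w}{\sigma}\leq-4$.

Let $X$ be the simple embedding whose colored cone is generated by $w$ and the color $D$. Lemma \ref{smooth}(iii) gives $w+\rho\in S$, while $w\notin S$ by normality. So $v=w+2\rho\in S$ is decomposable. All elements of $W_vS_v\cup W_vw$ have value at least $1$ on $\chi$. An even decomposition would therefore give $v-2j\rho\in W_vS_v\cap\cV=S_v$ for some $j\geq1$. But this vector is $w$ or lies outside $C_v$.
\end{proof}

\begin{exmp}
Let $X=\{\det q=z^m\}$, where $q$ is a symmetric matrix of size $n$ and $m\geq2$. Assume that $n\geq3$, or that $n=2$ and $m$ is odd. Then $X$ is spherical for $\mathrm{SL}_n\times\bC^*$, and it is singular where $q$ has corank at least two.

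The lattice $N$ consists of the $a\in\bZ^n$ with $m\mid\sum a_i$. The $i$-th leading minor has the value $a_1+\dots+a_i$, and $\cV=\{a_1\leq\dots\leq a_n\}$. The colors are all of type $2a$, with vectors $e_i-e_{i+1}$. The divisor $z=0$ has the vector $me_n$, and $W$ permutes the coordinates. The set $S$ consists of the non-negative $a\in\cV\cap N$ with at least two non-zero entries.

If $\sum a_i\geq2m$, we can split off from $a$ a non-negative vector of sum $m$ with at least two non-zero entries. So $a$ is evenly decomposable. If $\sum a_i=m$ and $a_{n-1}\geq2$, then $a-2(e_{n-1}-e_n)$ still has two non-zero entries, unless $a=(0,\dots,0,2,m-2)$. In the remaining cases, an even decomposition would leave a vector with a negative entry, or the vector $me_n$. Hence the essential divisors correspond to
\[
(0,\dots,0,\underbrace{1,\dots,1}_{j},m-j),\qquad1\leq j<\min(m,n),
\]
and, if $m\geq4$, to $(0,\dots,0,2,m-2)$. Only $(0,\dots,0,1,m-1)$ is not decomposable, so there is a single Nash component. For $n=2$ this is the result of Johnson and Koll\'ar \cite{JK}.
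\end{exmp}

The invariance of $Z$ cannot be dropped from Corollary \ref{no2a}, even for a horospherical normalization.

\begin{exmp}
Let $\oX$ be the affine cone over a smooth quadric $Q\subset\bP^4$. Let $Z$ be the cone over a smooth conic $C\subset Q$, with ideal $I$. Take linear forms $l_1,l_2$ without common zeros on $C$, and put $X=\Spec(\bC[l_1,l_2]+I^2)$. Then $\oX$ is the normalization of $X$, and $Z$ is the inverse image of $\Sing X$. Let $v$ be the order of vanishing at the vertex.

The generic arc of $N_v$ is $t\,a(t)$, with $a(0)$ generic in $\oX$. After a field extension, Hensel's lemma gives an arc $b(t)$ in $Z\setminus\{0\}$ orthogonal to $a(t)$. The family $t\,a(t)+s\,b(t)$ shows that $D_v$ is not in the image of the Nash map.

Suppose that $D_v$ is not essential, and let $R$ be the local ring of its center on a resolution showing this. The order of vanishing at the maximal ideal of $R$ is at most $v$, and on $\cO(\oX)$ it is at least $v$. So it equals $v$. The exceptional divisor of the blow-up of the closed point is then a family of projective spaces, which maps birationally to $Q$ by linear forms. As $Q$ contains no plane, this is a two-dimensional family of lines, with one member through a general point of $Q$.

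Some prime of $R$ is centered in $Z$, and its tangent direction shows that these lines meet $C$. But the lines of $Q$ meeting $C$ form an irreducible surface, and two of them pass through a general point. This contradiction shows that $D_v$ is essential.
\end{exmp}

\end{document}
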